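\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\NN}{\mathfrak N}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theo}[thm]{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniformly convex renormings and the Szlenk index]{Uniformly convex renormings and the Szlenk index of $L^2(X)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Lirola and Raja showed that the supremum of the moduli of convexity of the equivalent norms on a super-reflexive space $X$ is, up to equivalence, the reciprocal of the Szlenk index of the unit ball of $L^2(X)$. We give a short and elementary proof. The norms come from an explicit convex function on $X$, defined in terms of the Szlenk derived sets of the balls of $L^2(X)$. No asymptotic renorming theorem, duality or separable reduction is needed.
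\end{abstract}

\maketitle

\section{Introduction}

Every super-reflexive Banach space has an equivalent uniformly convex norm, by a theorem of Enflo \cite{Enflo}, and Pisier \cite{Pisier} proved that its modulus of convexity can be taken above a power function $ct^p$. Power functions are too coarse a scale to tell exactly how far the modulus can be improved, so it is natural to look at the set of all the moduli of equivalent norms. For functions on $(0,1]$, let $\phi\preceq\psi$ mean that $\phi\le c\,\psi$ for some $c>0$, and let $\phi\sim\psi$ mean that $\phi\preceq\psi\preceq\phi$. Raja proved that this set has a least upper bound.

\begin{theo}[\cite{Raja} Theorem 1.2]\label{th:raja}
If $X$ is super-reflexive, then the moduli of convexity of the equivalent norms on $X$ have a supremum for $\preceq$. It can be written as $\NN_X(t)^{-1}$, where $\NN_X$ is positive, non-increasing and submultiplicative on $(0,1]$.
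\end{theo}

This determines $\NN_X$ up to equivalence. Garc\'ia-Lirola and Raja later identified it as a Szlenk index.

\begin{theo}[\cite{GLR} Theorem 1.2]\label{th:main}
If $X$ is super-reflexive, then
\[ \NN_X(t)\sim \Sz(B_{L^2(X)},t). \]
\end{theo}

Their argument starts from the asymptotic renorming theorem of Godefroy, Kalton and Lancien \cite[Theorem~4.7]{GKL}, whose proof uses weakly null trees, duality between asymptotic moduli and the convex Szlenk index. That theorem is extended to non-separable spaces and applied to $L^2(X)$, where three different indices have to be compared. The resulting norm is then made ``balanced'' and restricted to $X$.

Our purpose is to prove Theorem~\ref{th:main} directly. We write $S(t)=\Sz(B_{L^2(X)},t)$ and agree that $1/\infty=0$. A norm $|\cdot|$ is $\gamma$-equivalent if $\gamma^{-1}\norm{x}\le|x|\le\gamma\norm{x}$ for all $x$. Spaces are real and of dimension at least two; the formula is trivially false on the line. We shall prove the following two estimates.

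\begin{theo}\label{th:quant}
Let $X$ be a Banach space.
\begin{itemize}
\item[(a)] Given $t_n\in(0,1]$ and $a_n\ge0$ with $\sum_{n=1}^\infty a_n=1$, there is a $2$-equivalent norm $|\cdot|$ on $X$ such that
\[ \delta_{|\cdot|}(t_n)\ge \frac{a_n}{96\,S(t_n/4)}\qquad\text{for all } n. \]
\item[(b)] Every $\gamma$-equivalent norm $|\cdot|$ on $X$ satisfies
\[ \delta_{|\cdot|}(t)\le \frac{12}{S(9\gamma^2t)}\qquad\text{for all } t\in(0,1]. \]
\end{itemize}
\end{theo}

Theorems \ref{th:raja} and \ref{th:main} both follow in a few lines. Besides textbook facts, we use only Nordlander's inequality \eqref{eq:nord} and Enflo's theorem, the latter just to know that $S$ is finite.

The substance lies in (a). Let $\rho_k(x)$ be the radius at which the constant function $x$ enters the $k$-th derived set of a centred ball of $L^2(X)$. The observation behind this paper is that $\rho_k^2$ is already convex on $X$, and that for well separated points the midpoint inequality holds with $\rho_{k+1}^2$ at the midpoint. An average over $k$ then telescopes.

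The tools we combine are known. Concatenating functions and letting them oscillate is the idea of Lancien's comparison between the dentability index of $X$ and the Szlenk index of $L^2(X)$ \cite{Lancien1,Lancien2}, and it also appears in \cite{GLR}. The telescoping average, followed by the passage to a level set, comes from the proof of \cite[Theorem~4.1]{GKL}, where it is applied to functions defined by trees in order to gain asymptotic smoothness. Part (b) is essentially classical. Up to constants it follows from the equivalence of the moduli of convexity of $X$ and $L^2(X)$, due to Figiel and Pisier, see \cite{FP,Figiel} and \cite[Section~1.e]{LT}. We include a direct proof, so that neither half of the theorem rests on a citation.

The second section fixes the notation and recalls some elementary facts. The third and fourth sections prove (a) and (b), respectively. In the last one we deduce Theorems \ref{th:raja} and \ref{th:main}, and recover the renorming of power type $2$ from \cite{GLR}.

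\section{Moduli of convexity and the Szlenk derivation}

The \emph{modulus of convexity} of a norm $|\cdot|$ on $X$ is
\[ \delta_{|\cdot|}(t)=\inf\{1-|x| : |x+y|=|x-y|=1,\ |2y|\ge t\},\qquad t\in(0,1]. \]
Nordlander \cite{Nord} proved that every norm on a space of dimension at least two satisfies
\begin{equation}\label{eq:nord}
\delta_{|\cdot|}(t)\le 1-\sqrt{1-t^2/4}\le t^2/4 .
\end{equation}
For a real function $F$ on a vector space we put
\[ \Delta_F(x,y)=\frac{F(x+y)+F(x-y)}{2}-F(x). \]
Comparing the coefficients of each $F(x+jh)$ gives, for every integer $m\ge1$,
\begin{equation}\label{eq:tent}
\Delta_F(x,mh)=\sum_{|j|<m}(m-|j|)\,\Delta_F(x+jh,h).
\end{equation}
The weights $m-|j|$ add up to $m^2$.

Let $A$ be a bounded subset of a Banach space and $t>0$. The \emph{Szlenk derived set} $s'_t(A)$ consists of the points $f\in A$ such that $\diam(A\cap U)\ge t$ for every weakly open $U\ni f$. Its iterates are $s^0_t(A)=A$ and $s^{k+1}_t(A)=s'_t(s^k_t(A))$. The definition and induction on $k$ show that $s^k_t(A)$ increases with $A$, decreases with $k$ and $t$, and is weakly closed when $A$ is. They also show that
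\begin{equation}\label{eq:basic}
s^k_{|\lambda|t}(f+\lambda A)=f+\lambda\, s^k_t(A),\qquad U\cap s^k_t(A)\subset s^k_t(A\cap U)
\end{equation}
for $\lambda\neq0$ and $U$ weakly open.

From now on $B$ is the closed unit ball of $L^2(X)=L^2([0,1],X)$, and $X$ is identified with the constant functions. Thus
\[ S(t)=\Sz(B,t)=\min\{k: s^k_t(B)=\emptyset\},\qquad t>0, \]
is a non-increasing function with values in $\{1,2,\dots,\infty\}$. The next fact is standard, see \cite{Lancien2} or \cite[Lemma~2.1]{GKL}.

\begin{lema}\label{le:sub}
$S(\lambda t)\le S(\lambda)S(t)$ for all $\lambda,t>0$.
\end{lema}

\begin{proof}
Assume $m=S(t)<\infty$. If $f\in A\setminus s'_\lambda(A)$, then $A\cap U\subset f+\lambda B$ for some weakly open $U\ni f$. By \eqref{eq:basic}, $U\cap s^m_{\lambda t}(A)\subset f+\lambda\, s^m_t(B)=\emptyset$. Hence $s^m_{\lambda t}(A)\subset s'_\lambda(A)$ for every bounded $A$, and so $s^{mn}_{\lambda t}(B)\subset s^n_\lambda(B)$ for all $n$.
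\end{proof}

\section{Derived sets of $L^2(X)$ and renormings of $X$}

Fix $t>0$ and write $K_k(r)=s^k_t(rB)$ for $r>0$. These sets are symmetric and weakly closed, and they increase with $r$.

\begin{lema}\label{le:mid}
Let $x,y\in X$ be such that $x+y\in K_k(a)$ and $x-y\in K_k(b)$, and let $r=\sqrt{(a^2+b^2)/2}$. Then $x\in K_k(r)$. If moreover $\norm{y}\ge t/2$, then $x\in K_{k+1}(r)$.
\end{lema}

\begin{proof}
For $f,g\in L^2(X)$ let $f*g$ be equal to $f(2s)$ for $s<1/2$ and to $g(2s-1)$ for $s\ge1/2$. The map $(f,g)\mapsto f*g$ is linear and $\norm{f*g}^2=(\norm{f}^2+\norm{g}^2)/2$. In particular it is weakly continuous, and $(aB)*(bB)\subset rB$.

Let $f\in s'_t(A)$ and $g\in s'_t(A')$. A weak neighbourhood of $f*g$ contains $U*V$ for some weakly open $U\ni f$ and $V\ni g$. Its intersection with $A*A'$ therefore contains $(A\cap U)*(A'\cap V)$, which has diameter at least $t$. This shows that $s'_t(A)*s'_t(A')\subset s'_t(A*A')$. By induction $s^k_t(A)*s^k_t(A')\subset s^k_t(A*A')$, whence
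\[ K_k(a)*K_k(b)\subset K_k(r)\qquad\text{and}\qquad K_k(r)*K_k(r)\subset K_k(r). \]
If $(r_n)$ are the Rademacher functions, then
\[ x\pm r_1y=(x\pm y)*(x\mp y),\qquad x\pm r_{n+1}y=(x\pm r_ny)*(x\pm r_ny). \]
So $x\pm r_ny\in K_k(r)$ for all $n\geq 1$. Both sequences converge weakly to $x$, because $(r_n)$ is weakly null in $L^2$. Hence $x\in K_k(r)$, and every weak neighbourhood of $x$ contains two points of $K_k(r)$ at distance $2\norm{y}$.
\end{proof}

\begin{prop}\label{pr:function}
If $N=S(t)$ is finite, then there is an even convex function $H_t$ on $X$ such that $0\le H_t(x)\le(\norm{x}+4)^2/72$ for all $x$, and
\[ \Delta_{H_t}(x,y)\ge\frac1{24N}\qquad\text{whenever } \norm{x}\le1 \text{ and } \norm{y}\ge t. \]
\end{prop}

\begin{proof}
For $x\in X$ define
\[ \rho_k(x)=\inf\{r>0: x\in K_k(r)\},\qquad F(x)=\frac1N\sum_{k=0}^{N-1}\rho_k(x)^2 . \]
These functions are even and $\rho_0(x)=\norm{x}$. Also $\rho_N\ge1$, since $K_N(1)=\emptyset$.

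Let $k<N$. By translation invariance, $f\in K_k(r)$ implies $x\in K_k(r+\norm{x-f})$. As $K_k(1)$ is a nonempty subset of $B$, it follows that $\rho_k(x)\le\norm{x}+2$ and that $\rho_k$ is $1$-Lipschitz. By Lemma~\ref{le:mid}, the continuous function $\rho_k^2$ is midpoint convex, hence convex, and
\[ \frac{\rho_k(x+y)^2+\rho_k(x-y)^2}{2}\ge\rho_{k+1}(x)^2\qquad\text{if } \norm{y}\ge t/2 . \]
Thus $F$ is convex and $0\le F(x)\le(\norm{x}+2)^2$. Averaging the last display over $k=0,\dots,N-1$ gives
\[ \Delta_F(x,y)\ge\frac{\rho_N(x)^2-\rho_0(x)^2}{N}\ge\frac{1-\norm{x}^2}{N}\qquad\text{if } \norm{y}\ge t/2 . \]
The function $H_t(x)=F(x/2)/18$ has the required properties.
\end{proof}

We turn such a function into a norm in the usual way, by taking a level set.

\begin{lema}\label{le:gauge}
Let $H:X\to[0,\infty)$ be even and convex, with $H\le1/2$ on $2B_X$. There is a $2$-equivalent norm $|\cdot|$ with the following property for all $t,\eta\in(0,1]$. If $\Delta_H(x,y)\ge\eta$ whenever $x\pm y\in B_X$ and $\norm{y}\ge t/4$, then $\delta_{|\cdot|}(t)\ge\eta/4$.
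\end{lema}

\begin{proof}
The function $G=\norm{\cdot}+H$ is convex and bounded near $0$, hence continuous. The symmetric set $\{G\le1\}$ lies between $\frac12B_X$ and $B_X$, so it is the unit ball of a norm with $\norm{x}\le|x|\le2\norm{x}$.

Suppose that $|x\pm y|=1$ and $|2y|\ge t$. Then $x\pm y\in B_X$ and $\norm{y}\ge t/4$, so $G(x)\le1-\eta$. Also $G(2x)\le5/2$. With $\lambda=\eta/3$ we get
\[ G((1+\lambda)x)\le(1-\lambda)G(x)+\lambda G(2x)\le1-\eta+\tfrac52\lambda\le1 . \]
Therefore $|x|\le(1+\eta/3)^{-1}\le1-\eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quant}(a)]
Apply Lemma~\ref{le:gauge} to $H=\sum_n a_nH_{t_n/4}$, omitting the terms for which $S(t_n/4)=\infty$. All the terms are convex, so $\Delta_H\ge a_n\Delta_{H_{t_n/4}}$. By Proposition~\ref{pr:function}, we may take $\eta=a_n/(24\,S(t_n/4))$ at $t=t_n$.
\end{proof}

\section{An upper bound for the moduli of convexity}

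In this section we fix a $\gamma$-equivalent norm $|\cdot|$ on $X$ and $t\in(0,1]$. We abbreviate $\delta=\delta_{|\cdot|}(t)$ and $\Delta=\Delta_{|\cdot|^2}\ge0$. The next lemma expresses uniform convexity by an inequality that can be integrated. It is in the spirit of Figiel's estimates \cite{Figiel}. Identity \eqref{eq:tent} takes the place of his comparison of $\delta_{|\cdot|}(t)/t^2$ with a monotone function; for the analogous property of convex functions see \cite[Proposition~3.5.1]{Zal}.

\begin{lema}\label{le:point}
For all $x,y\in X$,
\[ \Delta(x,y)\ge\frac{\delta}{72}\Big(\frac{|y|^2}{t^2}-9|x|^2\Big). \]
\end{lema}

\begin{proof}
We first check that
\begin{equation}\label{eq:step}
\Delta(x,y)\ge\frac{\delta}{2}\,|x|^2\qquad\text{if } |y|\ge t(|x|+|y|).
\end{equation}
Changing the sign of $y$ if necessary, write $|x\pm y|=\sigma\pm d$ with $d\ge0$. Then
\[ \max\{|x|,|y|\}\le\sigma\le|x|+|y|,\qquad \Delta(x,y)=\sigma^2+d^2-|x|^2 . \]
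If $d\ge t\sigma/2$, then $\Delta(x,y)\ge d^2\ge\delta\sigma^2$ by \eqref{eq:nord}, and \eqref{eq:step} holds. Otherwise $b=\sigma-d>\sigma/2$, and the unit vectors $u=(x+y)/(\sigma+d)$ and $v=(x-y)/b$ satisfy
\[ x=du+b\,\frac{u+v}{2},\qquad y=du+b\,\frac{u-v}{2}. \]
The second identity gives $b|u-v|\ge2(|y|-d)>t\sigma$, so $|u-v|>t$. The first one then gives $|x|\le d+b(1-\delta)\le\sigma-\delta\sigma/2$. Hence $\Delta(x,y)\ge\sigma(\sigma-|x|)\ge\delta\sigma^2/2$, and \eqref{eq:step} holds again.

The lemma is trivial if $|y|\le3t|x|$. If $|y|\ge2|x|$, it follows from $\Delta(x,y)\ge|y|^2-|x|^2\ge\frac34|y|^2$ and \eqref{eq:nord}. In the remaining case let $m\geq1$ be the integer part of $|y|/(3t|x|)$, and let $h=y/m$. For $|j|<m$ we have
\[ |h|\ge3t|x|\ge t(|x|+|y|)\ge t(|x+jh|+|h|). \]
Now \eqref{eq:tent}, \eqref{eq:step} and the convexity of $|\cdot|^2$ yield
\[ \Delta(x,y)\ge\frac\delta2\sum_{|j|<m}(m-|j|)\,|x+jh|^2\ge\frac\delta2\,m^2|x|^2\ge\frac{\delta\,|y|^2}{72\,t^2}, \]
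since $m\ge|y|/(6t|x|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quant}(b)]
We may assume $\delta>0$. Extend $|\cdot|$ to $L^2(X)$ by $|f|^2=\int_0^1|f(s)|^2\,ds$. By integration, Lemma~\ref{le:point} holds for $f,g\in L^2(X)$. If $f\in B$ and $\norm{g}\ge4\gamma^2t$, then $|f|\le\gamma$ and $|g|\ge4\gamma t$, so
\begin{equation}\label{eq:gap}
\Delta(f,g)\ge\frac{7\gamma^2\delta}{72}\ge\eta,\qquad\text{where } \eta=\frac{\gamma^2\delta}{11}.
\end{equation}
We claim that $|\cdot|^2\le\gamma^2-k\eta$ on $A_k=s^k_{9\gamma^2t}(B)$. This is clear for $k=0$. Suppose that it holds for $k$, and that $|f_0|^2>\gamma^2-(k+1)\eta$ for some $f_0\in A_{k+1}$. Norms are weakly lower semicontinuous, so the same strict inequality holds on a convex weakly open set $V\ni f_0$. The set $A_k\cap V$ has diameter at least $9\gamma^2t$, so it contains two points $f\pm g$ with $\norm{g}\ge4\gamma^2t$. Then $f\in B\cap V$ and $\Delta(f,g)<\eta$, contrary to \eqref{eq:gap}.

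By the claim, $A_k$ is empty when $k>11/\delta$. Thus $S(9\gamma^2t)\le11/\delta+1\le12/\delta$.
\end{proof}

\section{The supremum of the moduli and the best modulus}

\begin{proof}[Proof of Theorems \ref{th:raja} and \ref{th:main}]
By Enflo's theorem \cite{Enflo}, $X$ has an equivalent norm whose modulus is positive on $(0,1]$. So $S$ is finite everywhere, by Theorem~\ref{th:quant}(b). It is positive, non-increasing and submultiplicative, and it remains to show that $1/S$ is the supremum of the moduli.

For a $\gamma$-equivalent norm, Theorem~\ref{th:quant}(b) and Lemma~\ref{le:sub} give
\[ \delta_{|\cdot|}(t)\le\frac{12\,S(1/(9\gamma^2))}{S(t)}, \]
so $1/S$ is an upper bound. Let $\psi$ be any upper bound; it is necessarily positive. If $1/S\preceq\psi$ fails, there are $t_n\in(0,1]$ with $1/S(t_n)>4^n\psi(t_n)$. Theorem~\ref{th:quant}(a) with $a_n=2^{-n}$, together with Lemma~\ref{le:sub}, provides an equivalent norm such that
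\[ \delta_{|\cdot|}(t_n)\ge\frac{2^{-n}}{96\,S(1/4)\,S(t_n)}>\frac{2^n\,\psi(t_n)}{96\,S(1/4)}\qquad\text{for all } n. \]
This contradicts $\delta_{|\cdot|}\preceq\psi$.
\end{proof}

\begin{rema}
In \cite[Section~2]{GLR}, $\NN_X^{-1}$ is handled as a pointwise supremum over the $2$-equivalent norms. Theorem~\ref{th:quant}, with $a_1=1$ and $\gamma=2$, gives that form of the result as well:
\[ \frac{1}{96\,S(t/4)}\le\sup\{\delta_{|\cdot|}(t): |\cdot| \text{ is $2$-equivalent}\}\le\frac{12}{S(36t)} . \]
By Lemma~\ref{le:sub}, both ends are equivalent to $1/S(t)$. The relative modulus used there measures separation in the original norm and with a strict inequality. This changes $t$ by a bounded factor, which is harmless for the same reason.
\end{rema}

The functions $H_t$ also give the renorming in \cite[Theorem~1.5]{GLR}. By \eqref{eq:nord}, its modulus cannot be improved.

\begin{coro}
If $X$ is super-reflexive and $\NN_X(t)\sim t^{-2}$, then $X$ has an equivalent norm with $\delta_{|\cdot|}(t)\ge c\,t^2$ for some $c>0$.
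\end{coro}

\begin{proof}
By Theorem~\ref{th:main}, $S(t)\le Ct^{-2}$ on $(0,1]$ for some $C\ge1$. Suppose that $x\pm y\in B_X$ and $\norm{y}\ge t$, and let $m$ be the integer part of $\norm{y}/t$. Proposition~\ref{pr:function} and \eqref{eq:tent}, with $h=y/m$, give
\[ \Delta_{H_t}(x,y)\ge\frac{m^2t^2}{24C}\ge\frac{\norm{y}^2}{96C}. \]
Let $H$ be the pointwise limit of $(H_{1/n})$ along a free ultrafilter. Then $\Delta_H(x,y)\ge\norm{y}^2/(96C)$ whenever $x\pm y\in B_X$, and Lemma~\ref{le:gauge} applied to $H$ gives the norm.
\end{proof}

\end{document}
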